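\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\kappa}{\varkappa}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Determinants identity minus Hankel matrix: a short proof]{A short proof of the Fedele--Gebert formula for determinants identity minus Hankel matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_N$ be the $N\times N$ corner of a Hankel matrix whose symbol is bounded by one and is H\"older continuous, with exponent above $1/2$, apart from finitely many jumps. Fedele and Gebert showed that $\det(I_N-\beta H_N)$ behaves like an explicit power of $N$ for every complex $\beta$ with $|\beta|<1$. This note gives a short, self-contained proof of their theorem. We compare $\Tr H_N^k$ with an explicit multiple integral and find its asymptotics by dominated convergence, for all jumps at once. Neither a Szeg\H{o}-type theorem nor any trace class estimate is needed.
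\end{abstract}

\maketitle

\section{Introduction and results}

A bounded function $f$ on the unit circle $\T$ has Fourier coefficients
\[
\widehat f(n):=\frac1{2\pi}\int_0^{2\pi}f(e^{it})e^{-int}\dd t,
\]
and these define the truncated Hankel matrices with \emph{symbol} $f$,
\[
H_N(f):=\big\{\widehat f(n+m)\big\}_{n,m=0}^{N-1}.
\]
For symbols with $|f|\le1$ and finitely many jumps, and for $|\beta|<1$, Fedele and Gebert \cite{FG} found the leading behaviour of $\log\det(I_N-\beta H_N(f))$ as $N\to\infty$. The purpose of this note is to prove their result, Theorem~\ref{thm:main} below, in a simpler way.

The basic example is the Hilbert matrix $\mathbf H_N$, with entries $\pi^{-1}(n+m+1)^{-1}$. For it the theorem reads
\[
\log\det(I_N-\beta\mathbf H_N)=-\frac{\pi\arcsin\beta+\arcsin^2\beta}{2\pi^2}\log N+o(\log N).
\]
Here the symbol has a single jump. In general one must also understand how different jumps interact, and it turns out that a jump at $z$ interacts only with a jump at $\overline z$.

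The proof in \cite{FG} takes the asymptotics of $\Tr\mathbf H_N^k$ from Widom \cite{W}. It separates the jumps by means of an inequality of Laptev and Safarov \cite{LS} and a trace class theorem for products of Hankel operators. Conjugate pairs of jumps are then treated by estimates on oscillating matrix products and by Abel summation. We know of no other proof for general symbols. For the Hilbert matrix, Otte \cite{O} gave a different proof, by reduction to the Carleman operator and the Kac--Akhiezer theorem. It covers all $\beta\in\C\setminus[1,\infty)$ and gives an error $O(1)$. Shifted Hilbert matrices are also studied in \cite{GP,GK}, and related spectral densities in \cite{F,Pu}.

Our argument starts as in \cite{FG}: we expand the logarithm into traces of powers, and we remove the jumps with rotated copies of the symbol of the Hilbert matrix, at the cost of a Hilbert--Schmidt error. The difference lies in the main step, the computation of the traces. We write the entries of the model as moments of a measure carried by one radius of the unit disc for each jump. The sums over the matrix indices become geometric series, and after the substitution $x=\tanh u$ all the resulting kernels are dominated by one integrable convolution kernel. A single passage to the limit then separates the jumps, pairs $z$ with $\overline z$, and produces Widom's constant.

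The individual devices are known. The link between moment matrices and convolution with $\sech$ is classical, cf.\ \cite{W}, and the geometric series appears for the Hilbert matrix in \cite[Sec.~3]{O}. Our cut-off of the radii is a form of the Abel regularisation used in \cite{F}. The rescaling of the multiple integral is the usual moment argument for truncated convolutions, cf.\ \cite{KMS,K}. What is added here is the observation that, applied to all jumps together, they make the separate steps of \cite{FG} unnecessary. Beyond basic analysis and linear algebra, we use only the Fourier transform
\begin{equation}\label{eq:sech}
\int_\R\varphi(t)e^{-i\xi t}\dd t=\sech\frac{\pi\xi}2,\qquad\text{where}\quad\varphi(t):=\frac1{\pi\cosh t}.
\end{equation}

\subsection{Model and results}
As in \cite{FG}, the class $PD(\T)$ consists of the functions $f:\T\to\C$ with the following properties:
\begin{itemize}
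\item[(A)] the limits $f(z^\pm):=\lim_{\varepsilon\searrow0}f(e^{\pm i\varepsilon}z)$ exist for every $z\in\T$, and the set $\Omega$ of discontinuities of $f$ is finite;
\item[(B)] for some $\alpha\in(1/2,1]$, the function $f$ is $\alpha$-H\"older continuous along each arc of $\T\setminus\Omega$, up to its end points;
\item[(C)] $|f|\le1$ on $\T$.
\end{itemize}
The \emph{height of the jump} at $z\in\T$ is
\[
\kappa_z:=\frac{f(z^+)-f(z^-)}2 .
\]
Thus $|\kappa_z|\le1$, and $\kappa_z=0$ for $z\notin\Omega$. Condition (C) also gives $\|H_N(f)\|\le1$, by Cauchy--Schwarz applied to the identity
\[
\sum_{n,m}\widehat f(n+m)x_ny_m=\frac1{2\pi}\int_0^{2\pi}f(e^{it})\Big(\sum_nx_ne^{-int}\Big)\Big(\sum_my_me^{-imt}\Big)\dd t .
\]

\begin{example}\label{ex:psi}
The function
\[
\psi(e^{it}):=i\pi^{-1}e^{-it}(\pi-t),\qquad 0\le t<2\pi,
\]
is smooth apart from a jump of height $i$ at $z=1$. For $n\ge0$, an integration by parts gives
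\[
\widehat\psi(n)=\frac1{\pi(n+1)}=\frac1\pi\int_0^1x^n\dd x .
\]
In particular, $H_N(\psi)=\mathbf H_N$.
\end{example}

The determinant $D_N^\beta(f):=\det(I_N-\beta H_N(f))$ has no zeros in the disc $|\beta|<1$. We take the logarithm which is analytic in this disc and vanishes at $\beta=0$.

\begin{theorem}[Fedele and Gebert]\label{thm:main}
Let $f\in PD(\T)$ and $\beta\in\C$ with $|\beta|<1$. Then, as $N\to\infty$,
\begin{equation}\label{eq:main}
\log D_N^\beta(f)=-\frac{\gamma_f(\beta)}{2\pi^2}\log N+o(\log N),
\end{equation}
where
\[
\gamma_f(\beta):=\pi\big(\arcsin(-i\beta\kappa_1)+\arcsin(-i\beta\kappa_{-1})\big)+\sum_{z\in\Omega}\arcsin^2\big(-i\beta(\kappa_z\kappa_{\overline z})^{1/2}\big).
\]
\end{theorem}

\begin{remarks}
(i) Since $\arcsin^2$ is even, either square root may be taken.

(ii) The exponent $\alpha=1/2$ cannot be allowed in (B). The Weierstrass function $f(v)=\frac14\sum_{j\ge0}2^{-j/2}v^{2^j}$ is $\frac12$-H\"older continuous on $\T$, satisfies (C), and has $\gamma_f=0$. But $H_N(f)$ is real and symmetric, and each $j$ with $2^j<N$ contributes at least $1/16$ to $\Tr H_N(f)^2$. For $0<\beta<1$ we therefore have
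\[
\log D_N^\beta(f)+\log D_N^{-\beta}(f)\le-\beta^2\Tr H_N(f)^2\le-\frac{\beta^2}{16}\log_2N,
\]
so \eqref{eq:main} fails for $\beta$ or for $-\beta$.
\end{remarks}

\section{Proof of Theorem \ref{thm:main}}

From now on $f\in PD(\T)$ is fixed, $N\ge2$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We put $a_z:=-i\kappa_z$ and, for $k\in\N=\{1,2,\dots\}$,
\begin{equation}\label{eq:bc}
b_k:=\int_\R\sech^kt\dd t,\qquad
c_k:=\begin{cases}
a_1^k+a_{-1}^k,&k\text{ odd},\\[1mm]
\sum_{z\in\Omega}(a_za_{\overline z})^{k/2},&k\text{ even}.
\end{cases}
\end{equation}
The theorem follows from the next two statements, which appear in an equivalent form in \cite{FG}. The first one is proved in Section~\ref{sec:traces}.

\begin{theorem}\label{thm:traces}
We have $\|H_N(f)\|_2^2=O(\log N)$ and, for every $k\in\N$,
\[
\lim_{N\to\infty}\frac{\Tr H_N(f)^k}{\log N}=\frac{b_kc_k}{2\pi^2}.
\]
\end{theorem}

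\begin{proposition}\label{prop:series}
For $v\in\C$ with $|v|<1$,
\begin{equation}\label{eq:series}
\sum_{k=1}^\infty\frac{b_k}kv^k=\pi\arcsin v+\arcsin^2v .
\end{equation}
\end{proposition}

\begin{proof}
Since $0<b_k\le b_1=\pi$, both sides are analytic in the disc. Both vanish at $0$, so it suffices to compare their derivatives for $-1<v<1$. With $y=e^t$, the derivative of the left side is
\[
\int_\R\frac{\mathrm dt}{\cosh t-v}=\int_0^\infty\frac{2\dd y}{(y-v)^2+1-v^2}=\frac{\pi+2\arcsin v}{\sqrt{1-v^2}},
\]
and this is the derivative of the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\|H_N(f)\|\le1$, we have
\[
\frac{\log D_N^\beta(f)}{\log N}=-\sum_{k=1}^\infty\frac{\beta^k}k\,\frac{\Tr H_N(f)^k}{\log N}.
\]
For $k\ge2$ we also have $|\Tr H_N(f)^k|\le\|H_N(f)\|_2^2\le C\log N$, with $C$ independent of $k$ and $N$. Hence we may let $N\to\infty$ term by term, and by Theorem~\ref{thm:traces} the limit is
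\[
-\frac1{2\pi^2}\sum_{k=1}^\infty\frac{b_k}kc_k\beta^k .
\]
The odd and even parts of \eqref{eq:series} are $\pi\arcsin v$ and $\arcsin^2v$. We use the first with $v=-i\beta\kappa_{\pm1}$ and the second with $v=-i\beta(\kappa_z\kappa_{\overline z})^{1/2}$. By \eqref{eq:bc}, the last sum then equals $\gamma_f(\beta)$.
\end{proof}

\section{The model matrix}

Set
\[
L:=\tfrac12\log N,\qquad\rho:=\tanh L=1-\frac2{N+1}.
\]
Our model is the $N\times N$ matrix
\begin{equation}\label{eq:model}
G_N(n,m):=\frac1\pi\sum_{z\in\Omega}a_z\int_0^\rho(\overline zx)^{n+m}\dd x,\qquad0\le n,m<N.
\end{equation}
By Example~\ref{ex:psi}, the same formula with $1$ in place of $\rho$ gives $H_N(\Psi)$, where
\[
\Psi(v):=\sum_{z\in\Omega}a_z\psi(\overline zv),\qquad v\in\T.
\]
Consequently, uniformly in $n$ and $m$,
\begin{equation}\label{eq:entries}
G_N(n,m)=\widehat\Psi(n+m)+O(1/N)\qquad\text{and}\qquad|G_N(n,m)|\le\frac C{n+m+1}.
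\end{equation}

\begin{lemma}\label{lem:model}
For every $k\in\N$,
\[
\lim_{N\to\infty}\frac{\Tr G_N^k}L=\frac{b_kc_k}{\pi^2}.
\]
\end{lemma}

The proof is given in Section~\ref{sec:model}.

\section{Proof of Theorem \ref{thm:traces}}\label{sec:traces}

The function $\Psi$ has a jump of height $ia_z=\kappa_z$ at each $z\in\Omega$. So $g:=f-\Psi$ has no jumps, and by (B) it is $\alpha$-H\"older continuous on all of $\T$ once its values on $\Omega$ are adjusted. Parseval's identity for $v\mapsto g(e^{it}v)-g(v)$ gives
\[
\sum_{n\ge1}|e^{int}-1|^2|\widehat g(n)|^2\le Ct^{2\alpha},\qquad0<t<1.
\]
Divide by $t^2$ and integrate over $(0,1)$. The right side stays finite because $\alpha>1/2$. On the left, scaling shows that $\int_0^1|e^{int}-1|^2t^{-2}\dd t\ge n\int_0^1|e^{it}-1|^2t^{-2}\dd t$. We arrive at the familiar estimate
\begin{equation}\label{eq:sobolev}
\sum_{n,m\ge0}|\widehat g(n+m)|^2=\sum_{n\ge0}(n+1)|\widehat g(n)|^2<\infty .
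\end{equation}

By \eqref{eq:entries}, the matrix $R_N:=H_N(f)-G_N$ has entries $\widehat g(n+m)+O(1/N)$. Hence \eqref{eq:sobolev} and the second bound in \eqref{eq:entries} give
\begin{equation}\label{eq:norms}
\|R_N\|_2=O(1),\qquad\|G_N\|_2+\|H_N(f)\|_2=O\big(\sqrt{\log N}\big).
\end{equation}
This contains the first assertion of the theorem. In view of Lemma~\ref{lem:model}, the second one follows once we show that, for each fixed $k$,
\begin{equation}\label{eq:compare}
\Tr H_N(f)^k-\Tr G_N^k=O\big(\sqrt{\log N}\big).
\end{equation}
For $k=1$ the left side is $\sum_{n<N}\widehat g(2n)+O(1)$, and \eqref{eq:compare} follows from \eqref{eq:sobolev} and Cauchy--Schwarz. For $k\ge2$ the left side equals
\[
\sum_{j=0}^{k-1}\Tr\big(H_N(f)^jR_NG_N^{k-1-j}\big).
\]
In each term we estimate $R_N$ and one other factor in the Hilbert--Schmidt norm, using \eqref{eq:norms}. The remaining factors are bounded in operator norm, since $\|H_N(f)\|\le1$ and $\|G_N\|\le1+\|R_N\|_2$. This proves \eqref{eq:compare}. \qed

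\section{Proof of Lemma \ref{lem:model}}\label{sec:model}

All indices $j$ are read modulo $k$. We insert \eqref{eq:model} into
\[
\Tr G_N^k=\sum_{n_1,\dots,n_k=0}^{N-1}\ \prod_{j=1}^kG_N(n_{j-1},n_j),
\]
using the variables $z_j,x_j$ in the $j$th factor, and we put $w_j:=\overline{z_jz_{j+1}}$. The sum over $n_j$ is the geometric series $\sum_{n=0}^{N-1}(w_jx_jx_{j+1})^n$. Next we substitute $x_j=\tanh u_j$ and write the Jacobian as $\prod_j\sech u_j\sech u_{j+1}$. The result is the exact formula
\begin{equation}\label{eq:exact}
\Tr G_N^k=\sum_{z_1,\dots,z_k\in\Omega}a_{z_1}\cdots a_{z_k}\int_{[0,L]^k}\prod_{j=1}^kK_N(w_j;u_j,u_{j+1})\dd u_1\cdots\mathrm du_k,
\end{equation}
where, for $w\in\T$ and $u,u'\ge0$,
\[
K_N(w;u,u'):=\frac1\pi\cdot\frac{1-(w\tanh u\tanh u')^N}{\cosh u\cosh u'-w\sinh u\sinh u'}.
\]

We need two properties of this kernel. First, the numerator has modulus at most $2$ and the denominator has modulus at least $\cosh u\cosh u'-\sinh u\sinh u'=\cosh(u-u')$. With $\varphi$ from \eqref{eq:sech}, this gives
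\begin{equation}\label{eq:bound}
|K_N(w;u,u')|\le2\varphi(u-u').
\end{equation}
Second, for fixed $s\in(0,1)$ and $t,t'\in\R$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}K_N(w;sL+t,sL+t')=\begin{cases}\varphi(t-t'),&w=1,\\0,&w\ne1.\end{cases}
\end{equation}
Indeed, let $u=sL+t$ and $u'=sL+t'$. Both tend to $+\infty$, so the denominator
\[
\cosh(t-t')+(1-w)\sinh u\sinh u'
\]
tends to infinity in modulus unless $w=1$. The numerator tends to $1$, because the inequality $\tanh u\le1-e^{-2u}$, valid for $u\ge0$, gives
\[
\tanh^Nu\le\exp(-Ne^{-2u})=\exp(-N^{1-s}e^{-2t})\to0 .
\]

Now substitute $u_j=sL+t_j$ in the integral in \eqref{eq:exact}, where $t_k:=0$. The new variables are $(s,t_1,\dots,t_{k-1})\in(0,1)\times\R^{k-1}$, and the Jacobian is $L$. We extend the integrand by zero to the points where some $u_j\notin[0,L]$. At any fixed point this happens for only finitely many $N$. By \eqref{eq:bound}, the integrand is dominated by $2^k\prod_{j=1}^k\varphi(t_j-t_{j+1})$. This function is integrable, since \eqref{eq:sech} and Fourier inversion give
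\[
\int_{\R^{k-1}}\prod_{j=1}^k\varphi(t_j-t_{j+1})\dd t_1\cdots\mathrm dt_{k-1}=\varphi^{*k}(0)=\frac1{2\pi}\int_\R\sech^k\frac{\pi\xi}2\dd\xi=\frac{b_k}{\pi^2}.
\]
Here $\varphi^{*k}$ is the $k$-fold convolution, and for $k=1$ the left side means $\varphi(0)$. By \eqref{eq:limit} and dominated convergence, the integral in \eqref{eq:exact}, divided by $L$, tends to $b_k/\pi^2$ if $w_1=\dots=w_k=1$, and to $0$ otherwise.

The condition $w_1=\dots=w_k=1$ says that the points $z_j$ alternate between some $z$ and $\overline z$ around the cycle. For even $k$ such a tuple has weight $a_{z_1}\cdots a_{z_k}=(a_za_{\overline z})^{k/2}$. For odd $k$ the cycle closes only if $z=\overline z$, that is, $z=\pm1$, and the weight is $a_z^k$. Since $a_z=0$ outside $\Omega$, the weights add up to $c_k$ in both cases. \qed

\begin{thebibliography}{99}

\bibitem{F}
E.~Fedele, \emph{The spectral density of Hankel operators with piecewise continuous symbols}, Integral Equations Operator Theory \textbf{92} (2020); arXiv:1903.11572.

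\bibitem{FG}
E.~Fedele and M.~Gebert, \emph{On determinants identity minus Hankel matrix}, Bull. Lond. Math. Soc. \textbf{51} (2019), 751--764; arXiv:1808.08009.

\bibitem{GK}
M.~Gebert and H.~K\"uttler, \emph{Szeg\H{o}-type determinant asymptotics for generalized Hilbert matrices with edge eigenvalues}, arXiv:2609.00255.

\bibitem{GP}
M.~Gebert and M.~Poplavskyi, \emph{On pure complex spectrum for truncations of random orthogonal matrices and Kac polynomials}, arXiv:1905.03154.

\bibitem{K}
M.~Kac, \emph{Toeplitz matrices, translation kernels and a related problem in probability theory}, Duke Math. J. \textbf{21} (1954), 501--509.

\bibitem{KMS}
M.~Kac, W.~L. Murdock and G.~Szeg\H{o}, \emph{On the eigenvalues of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{LS}
A.~Laptev and Yu.~Safarov, \emph{Szeg\H{o} type limit theorems}, J. Funct. Anal. \textbf{138} (1996), 544--559.

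\bibitem{O}
P.~Otte, \emph{A Szeg\H{o} limit theorem related to the Hilbert matrix}, arXiv:2207.11029.

\bibitem{Pu}
A.~Pushnitski, \emph{The spectral density of Hardy kernel matrices}, arXiv:2103.12642.

\bibitem{W}
H.~Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. \textbf{121} (1966), 1--35.

\end{thebibliography}

\end{document}
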